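# CP violation: how many conditions are needed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** With $N$ generations, the quark mixing matrix contains $(N-1)(N-2)/2$ phases. For $N=3$ there is one phase, and one CP-odd invariant decides whether CP is broken. This article shows that the correspondence between phases and invariants fails for every $N\ge4$, for a topological reason. Any list of fewer than $(N-2)^2$ continuous CP-odd invariants vanishes at some CP-violating mixing matrix. Conversely, $(N-1)^2$ invariants suffice at fixed nondegenerate masses, and $N^2$ polynomial invariants suffice for all masses. The minimal number of conditions is therefore $N^2-O(N)$, asymptotically twice the number of phases. For four generations with fixed nondegenerate masses the minimum is exactly four, and an explicit list is given. For four generations with arbitrary masses, the known list of eight polynomial invariants is shortened to seven.

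**Keywords:** CP violation, CKM matrix, weak-basis invariants, fourth generation, Stiefel–Whitney classes

**Nomenclature**

| Symbol | Meaning |
|---|---|
| CKM | Cabibbo–Kobayashi–Maskawa |
| $p$ | number of CKM phases, $(N-1)(N-2)/2$ |
| $\kappa(N)$ | least number of CP-odd conditions at fixed nondegenerate masses |
| $\hat\kappa(N)$ | least number of polynomial CP-odd conditions valid for all masses |

## Objectives

- Define the number of CP-odd conditions needed to establish CP conservation.
- Bound this number from both sides, with the same leading term in $N$.
- Construct short explicit lists of conditions for four generations.

## 1 Introduction

Parameter counting leaves $p=(N-1)(N-2)/2$ physical phases in the CKM matrix [1, 2]. For three generations, this count has a strong consequence: CP is conserved exactly when a single CP-odd quantity, the Jarlskog invariant, vanishes [3, 4]. One might expect $p$ well-chosen CP-odd quantities to do the same job for any $N$.

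The known complete lists are longer. For $N=4$, where $p=3$, Gronau, Kfir and Loewy found six traces that suffice for nondegenerate masses [5]. Del Aguila and Aguilar-Saavedra found eight that suffice for all masses [6]. An equivalent matrix problem was solved with seven complex-valued traces in [7]. A recent treatment, which works in a basis with one matrix diagonal, uses seven cycle conditions [8]. For larger $N$, such lists grow very rapidly [9].

Cavazos Olivas, Juárez Wysozka and Kielanowski obtained $(N-2)^2$ conditions for mixing matrices with no zero entries [10]. They asked whether some mechanism makes the number of conditions differ from the number of phases. For $N=4$ they reduced their list to three, but that reduction requires generic mixing angles: all three conditions hold trivially if the first generation decouples. For Majorana neutrinos, Yu and Zhou showed that a particular list with one invariant per phase is incomplete [11]. The related problem of minimizing the order of the invariants is treated in [12], where minimizing their number is left open.

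These works establish or rule out particular lists. No lower bound above $p$ that holds for *every* list seems to have been known. The following results are proved here.

- For every $N\ge3$,
$$(N-2)^2\le\kappa(N)\le (N-1)^2,\qquad \kappa(N)\le\hat\kappa(N)\le N^2. \tag{1}$$
- For four generations, $\kappa(4)=4$ and $\hat\kappa(4)\le7$.
- For six generations, $\kappa(6)\ge17$, so $(N-2)^2$ conditions are not always enough.

## 2 CP-odd invariants: definitions

Let $H_q=M_qM_q^\dagger$ for $q=u,d$, with masses in units of the Higgs expectation value. A weak-basis transformation conjugates both matrices by the same unitary matrix. CP is conserved if there is a unitary $U$ with $UH_qU^\dagger=H_q^*$ for both $q$ [4, 5].

The Specht–Pearcy theorem [13] says that $N\times N$ matrices $T$ and $T'$ are unitarily equivalent if and only if $\operatorname{Tr}W(T,T^\dagger)=\operatorname{Tr}W(T',T'^\dagger)$ for all words $W$ of length at most $2N^2$. Taking $T=H_u+iH_d$ and $T'=H_u^*+iH_d^*$ gives the criterion
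$$\text{CP is conserved}\iff \operatorname{Im}\operatorname{Tr}W(H_u,H_d)=0\ \text{ for all these words.}\tag{2}$$
Adding a real multiple of the identity to either matrix does not affect CP conservation.

For nondegenerate masses there is a simpler, standard criterion. A *cycle* $c$ is a sequence of $|c|\ge3$ distinct indices $i_1,\dots,i_{|c|}$. Its product in a matrix $B$ is $B_c=B_{i_1i_2}B_{i_2i_3}\cdots B_{i_{|c|}i_1}$.

**Lemma 1.** *Let $H_u$ be diagonal with distinct entries, and let $B=H_d$. The following are equivalent:*

*(a) CP is conserved.*

*(b) All cycle products $B_c$ are real.*

*(c) $DBD^\dagger$ is real for some diagonal unitary $D$.*

*If $B=VD_dV^\dagger$, with $V$ unitary and $D_d$ diagonal with distinct entries, they are also equivalent to:*

*(d) $V$ can be made real by rephasing its rows and columns.*

*Proof.* In (a), the matrix $U$ commutes with $H_u$ and is therefore diagonal. It leaves every $B_c$ unchanged, so $B_c=B_c^*$. Given (b), choose a spanning forest of the graph of nonzero entries of $B$, and make its entries real by rephasing. Each remaining nonzero entry closes a cycle whose other entries are real and nonzero, so it is real too. Given (c), take $U=D^2$. Finally, (c) and (d) are equivalent because a real symmetric matrix has real eigenvectors, which are unique up to phases when the spectrum is simple. ∎

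A *CP test of length $k$* is a continuous map $F:U(N)\to\mathbb R^k$ that is invariant under rephasing of rows and columns and obeys
$$F(V^*)=-F(V).\tag{3}$$
Every test vanishes on CP-conserving matrices. It is *complete* if it vanishes nowhere else, and $\kappa(N)$ is the least length of a complete test. Condition (3) is the defining property of a CP asymmetry. Without it, a single sum of squares would suffice.

Similarly, $\hat\kappa(N)$ is the least number of real, CP-odd, polynomial weak-basis invariants of $(H_u,H_d)$ whose vanishing is equivalent to CP conservation for all masses, including degenerate ones. Fixing nondegenerate masses turns such a list into a complete test. Hence $\kappa(N)\le\hat\kappa(N)$.

## 3 CP-odd invariants: topology of the real mass matrices

Near a generic real mass matrix there are $p$ CP-violating directions, and locally $p$ functions detect all of them. As the real matrix varies, however, these directions form a twisted vector bundle. This section measures the twisting.

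Cohomology is taken with coefficients in $\mathbb F_2$. The total Stiefel–Whitney class of a bundle $\xi$ is $w(\xi)$, and its inverse is $\bar w(\xi)=\sum_j\bar w_j(\xi)$. Three standard facts will be used [14].

1. Let $\xi$ have rank $r$, and let $\lambda$ be the first Stiefel–Whitney class of the tautological line bundle over $\pi:P(\xi)\to X$. Integration over the fiber gives
$$\pi_!\lambda^{m}=0\quad(m<r-1),\qquad \pi_!\lambda^{r-1+j}=\bar w_j(\xi)\quad(j\ge0).\tag{4}$$

2. The total Steenrod square $\mathrm{Sq}$ is a ring homomorphism, and $\mathrm{Sq}\,\ell=\ell+\ell^2$ for classes $\ell$ of degree one.

3. On a closed manifold $X$, the Wu class $v$ satisfies $\int_X\mathrm{Sq}\,u=\int_Xvu$ for all $u$, and $w(TX)=\mathrm{Sq}\,v$. Replacing $u$ by $v^{-1}u$ gives
$$\int_X\bar w(TX)\,\mathrm{Sq}\,u=\int_Xu.\tag{5}$$

The next lemma is a classical bundle version of the Borsuk–Ulam theorem, familiar from the theory of skew maps and immersions [15]. Related obstructions have been used to count measurements in quantum tomography [16].

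**Lemma 2.** *Let $\xi$ have rank $r\ge1$, with unit sphere bundle $S(\xi)$. Suppose $f:S(\xi)\to\mathbb R^k$ is continuous, nowhere zero, and odd on each fiber. If $\bar w_j(\xi)\ne0$, then $k\ge r+j$.*

*Proof.* The map $f$ defines a nowhere-zero section of the sum of $k$ copies of the tautological line bundle over $P(\xi)$. Hence $\lambda^k=0$. If $k\le r-1+j$, then Eq. (4) gives $\bar w_j(\xi)=0$. ∎

### 3.1 A manifold of real mass matrices

Put $n=N-1$ and label the generations $0,1,\dots,n$. Consider the entries $x_{ij}$, $i<j$, of a real symmetric matrix, and require each column above the diagonal to be a unit vector:
$$\mathbf x_j=(x_{0j},\dots,x_{j-1,j})\in S^{j-1},\qquad j=1,\dots,n.$$
Sign changes of the quark fields act by $x_{ij}\to s_is_jx_{ij}$, with $s_0=1$. This action is free: if $j$ is the first index with $s_j=-1$, then $\mathbf x_j\to-\mathbf x_j$. The quotient
$$X=(S^0\times S^1\times\dots\times S^{n-1})/\{\pm1\}^n\tag{6}$$
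is a closed manifold of dimension $n(n-1)/2=p$.

Let $L_j$ be the line bundle associated with the sign $s_j$, and put $\ell_j=w_1(L_j)$, so that $\ell_0=0$. Adding the columns one at a time exhibits $X$ as a tower of projective bundles, known as a generalized real Bott manifold. Stage $j$ is $P(L_0\oplus\dots\oplus L_{j-1})$, and its tautological bundle is $L_j$. The first stage is a point, so $\ell_1=0$ in $H^*(X)$. Dual Stiefel–Whitney classes of other towers of this kind are computed in [17].

By Eq. (4), integrating a polynomial $u$ over stage $j$ extracts the coefficient of $\ell_j^{-1}$ in $u/\prod_{i<j}(\ell_j+\ell_i)$, expanded in descending powers of $\ell_j$. Treating $\ell_1,\dots,\ell_n$ as indeterminates and repeating this for $j=n,\dots,1$ gives
$$\int_Xu=\operatorname{Res}\frac u\Delta,\qquad \Delta=\prod_{0\le i<j\le n}(\ell_i+\ell_j)=\det(\ell_i^{\,j})_{i,j=1}^n.\tag{7}$$
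Here $\operatorname{Res}$ is the coefficient of $(\ell_1\cdots\ell_n)^{-1}$ in the iterated Laurent expansion defined by $1/(\ell_j+\ell_i)=\sum_{m\ge0}\ell_i^m\ell_j^{-m-1}$ for $i<j$.

### 3.2 Dual Stiefel–Whitney classes

In characteristic two, the residue in Eq. (7) can be evaluated for a whole family of classes.

**Lemma 3.** *Let $g(t)=\sum_{m\ge0}g_mt^m$ be a power series over $\mathbb F_2$, and set $g_m=0$ for $m<0$. Then*
$$\int_X\prod_{i=1}^ng(\ell_i)=\det(g_{2l-1-j})_{l,j=1}^n.\tag{8}$$

*Proof.* Let $u$ be the part of the product of degree $p$. Since $\deg\Delta=n(n+1)/2$, the polynomial $u\Delta$ is the part of $\det\big(g(\ell_i)\ell_i^{\,j}\big)$ of degree $n^2$. The Cauchy–Binet formula gives
$$u\Delta=\sum_{\substack{1\le m_1<\dots<m_n\\ m_1+\dots+m_n=n^2}}\det(g_{m_l-j})\,\det(\ell_i^{\,m_l}).$$

Now write $u/\Delta=u\Delta/\Delta^2$. In characteristic two, the expansion of $1/\Delta^2$ contains only even exponents. A term of the sum can therefore contribute to the residue only if every $m_l$ is odd. The only $n$ distinct positive odd integers with sum $n^2$ are $m_l=2l-1$. For this term,
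$$\det(\ell_i^{\,2l-1})=\frac{\det(\ell_i^{\,2l})}{\ell_1\cdots\ell_n}=\frac{\Delta^2}{\ell_1\cdots\ell_n}.$$
Its quotient by $\Delta^2$ has residue one, which proves Eq. (8). ∎

The series needed below is
$$\gamma(t)=1+t+t^2+t^4+t^8+\cdots,\qquad \gamma^2+\gamma=t,\qquad\gamma'=1.\tag{9}$$
Its coefficients after the first are the Catalan numbers modulo two. The next lemma is a relative of the classical evaluation of their Hankel determinants.

**Lemma 4.** *For every $n$, $\det(\gamma_{2l-1-j})_{l,j=1}^n=1$ in $\mathbb F_2$.*

*Proof.* Suppose the determinant vanishes. Then there is a nonzero polynomial $R=c_1t+\dots+c_nt^n$ such that $R\gamma$ has no terms of degrees $1,3,\dots,2n-1$. In particular, $R'(0)=c_1=0$.

Differentiation in characteristic two removes the terms of even degree. Hence
$$h=(R\gamma)'=R'\gamma+R$$
is divisible by $t^{2n}$, and $h+R'$ is divisible by $t$. By Eq. (9),
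$$h(h+R')=tR'^2+RR'+R^2.$$
The left-hand side is divisible by $t^{2n+1}$. The right-hand side is a polynomial of degree at most $2n$, so it must vanish. This is impossible, because $R^2$ has degree $2\deg R$ and the other two terms have smaller degree. ∎

**Proposition 5.** *There is a $j\ge p-(N-2)$ with $\bar w_j(TX)\neq0$.*

*Proof.* Take $u=\prod_{i=1}^n\gamma(\ell_i)$. Lemmas 3 and 4 give $\int_Xu=1$. The Steenrod square of each factor telescopes:
$$\mathrm{Sq}\,\gamma(\ell)=1+\sum_{m\ge0}(\ell+\ell^2)^{2^m}=1+\ell.$$
Since $\ell_1=0$, Eq. (5) becomes
$$\int_X\bar w(TX)\prod_{i=2}^n(1+\ell_i)=1.$$
The product has no component of degree above $n-1=N-2$, while $\dim X=p$. Therefore $\bar w(TX)$ has a nonzero component of degree at least $p-(N-2)$. ∎

## 4 Applications

### 4.1 The lower bound

The tangent directions of $X$ can be identified with CP-violating deformations of a real mass matrix. Proposition 5 then limits every possible test.

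**Theorem 1 (Undetected CP violation).** *Let $N\ge3$, and let $F$ be a CP test of length $k<(N-2)^2$. Every neighborhood of the identity in $U(N)$ contains a CP-violating matrix $V$ with $F(V)=0$.*

*Proof.* A point of $S(TX)$ is represented by a pair $(x,y)$ with $\mathbf y_j\perp\mathbf x_j$ and $\sum_j|\mathbf y_j|^2=1$. The signs $s_j$ act on $x$ and $y$ in the same way. Define the Hermitian matrix
$$B(x,y)=\operatorname{diag}(1,2,\dots,N)+\epsilon Z,\qquad Z_{ii}=0,\qquad Z_{ij}=x_{ij}+iy_{ij}\quad(i<j).\tag{10}$$
For small $\epsilon>0$, its eigenvalues are distinct and positive for all $(x,y)$. Let $V(x,y)$ be its matrix of normalized eigenvectors, ordered by increasing eigenvalue and chosen to have positive diagonal entries. This matrix is continuous in $(x,y)$ and tends uniformly to the identity as $\epsilon\to0$.

First, every $V(x,y)$ violates CP. Otherwise, by Lemma 1, some $D=\operatorname{diag}(d_0,\dots,d_n)$ with $d_0=1$ would make $B$ real. Suppose inductively that $d_0,\dots,d_{j-1}$ are $\pm1$. Then $d_j^*(\mathbf x_j+i\mathbf y_j)$ is a real vector, so $\mathbf x_j$ and $\mathbf y_j$ are parallel. They are also orthogonal, and $\mathbf x_j\ne0$. Hence $\mathbf y_j=0$ and $d_j=\pm1$. The induction gives $y=0$, contradicting its normalization.

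Second, the signs $s_j$ only rephase $V(x,y)$, and $V(x,-y)=V(x,y)^*$. Thus $f=F(V(x,y))$ is a continuous map on $S(TX)$ that is odd on each fiber. If $f$ had no zero, Lemma 2 and Proposition 5 would give
$$k\ge p+p-(N-2)=(N-2)^2.$$
So $f$ has a zero for every sufficiently small $\epsilon$. ∎

For $N=4$ the obstruction is easy to describe. Three CP-odd functions without a common zero would map each two-sphere of tangent directions to $S^2$ with odd degree. The sign of that degree would orient $X$. But $X$ is a bundle of projective planes over a circle, and is not orientable.

**Corollary.** *For $N\ge4$, no complete CP test has one component per CKM phase.*

Indeed, $(N-2)^2-p=(N-2)(N-3)/2>0$. This supplies the mechanism asked for in [10].

The number $(N-2)^2$ coincides with the count in [10] for matrices with no zero entries. It is not, however, the general value of $\kappa(N)$.

**Proposition 6.** $\kappa(6)\ge17$.

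*Proof.* Use Eq. (10) with a different matrix $Z$. Split the generations into two triples, and set
$$Z_{01}=Z_{12}=Z_{34}=Z_{45}=1,\qquad Z_{02}=i\eta_1,\qquad Z_{35}=i\eta_2.$$
Let the nine entries joining the triples be $\mathbf x+i\mathbf y$, where $\mathbf x\in S^8$ and $\mathbf y\perp\mathbf x$. Changing the sign of the second triple reverses both $\mathbf x$ and $\mathbf y$. Thus $(\mathbf y,\eta)$ is a vector in the bundle $\xi=T\mathbb{RP}^8\oplus\mathbb R^2$ of rank ten, and complex conjugation reverses it.

If CP is conserved, the triangle products inside the triples force $\eta=0$. Any rephasing that makes $B$ real is then constant on each triple up to signs, which forces $\mathbf y=0$. A complete test therefore gives a nowhere-zero odd map on $S(\xi)$.

Let $\ell$ generate $H^*(\mathbb{RP}^8)$. Since $(1+\ell)^{16}=1$,
$$\bar w(\xi)=(1+\ell)^{-9}=(1+\ell)^7.$$
Hence $\bar w_7(\xi)\ne0$, and Lemma 2 gives $k\ge17$. ∎

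### 4.2 The upper bound

The criteria of Section 2 involve very many conditions. They can be compressed by taking generic linear combinations, a dimension argument that is standard in phase retrieval and in the theory of separating invariants [18].

**Lemma 7.** *Let $\Sigma$ be a real vector space or a sphere of dimension $d$, and let $G:\Sigma\to\mathbb R^m$ be polynomial. For all real $(d+1)\times m$ matrices $C$ outside a proper algebraic subset, $CG(\sigma)=0$ implies $G(\sigma)=0$. In particular, $C$ can be chosen with integer entries.*

*Proof.* For each $\sigma$ with $G(\sigma)\ne0$, the equation $CG(\sigma)=0$ imposes $d+1$ independent linear conditions on $C$. The pairs $(\sigma,C)$ with $G(\sigma)\ne0$ and $CG(\sigma)=0$ therefore form a semialgebraic set of dimension at most $(d+1)m-1$. Its projection to the space of matrices has no larger dimension, so it lies in a proper algebraic subset. Such a subset cannot contain all integer matrices. ∎

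**Theorem 2 (Sufficient conditions).** *For $N\ge3$, $\kappa(N)\le(N-1)^2$ and $\hat\kappa(N)\le N^2$.*

*Proof.* Fix nondegenerate masses, and let $Z$ be the off-diagonal part of $B=VD_dV^\dagger$. Let $G$ have one component for each cycle,
$$G_c=\|Z\|^{N-|c|}\operatorname{Im}B_c,\qquad \|Z\|^2=\operatorname{Tr}Z^2.$$
These functions are continuous, rephasing invariant, CP-odd, and homogeneous of degree $N$ in $Z$. By Lemma 1, they all vanish exactly when CP is conserved.

A rephasing makes the first row of $Z$ real. Such matrices form a real vector space of dimension $N(N-1)-(N-1)=(N-1)^2$. On its unit sphere $G$ is polynomial, and Lemma 7 applies with $d=(N-1)^2-1$. By homogeneity, $CG$ is a complete test of length $(N-1)^2$.

For arbitrary masses, let $G$ consist of the imaginary traces in Eq. (2), evaluated on the traceless parts of $H_u$ and $H_d$. Every traceless pair is equivalent to one in which the first matrix is diagonal and the second has a real first row. These pairs form a vector space of dimension
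$$(N-1)+(N^2-1)-(N-1)=N^2-1.$$
Lemma 7 now gives $N^2$ polynomial CP-odd invariants with the same common zeros as $G$. ∎

Theorems 1 and 2 prove Eq. (1).

**Corollary.** *Both $\kappa(N)$ and $\hat\kappa(N)$ equal $N^2-O(N)$. Their ratios to the number of phases tend to two.*

### 4.3 Four generations: fixed masses

For $N=4$, the lower bound can be attained explicitly. Label the generations $1,\dots,4$, and take $H_u$ diagonal with distinct entries and $B=H_d$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, define
$$\rho_k=|B_{ij}|^2,\qquad T_k=\operatorname{Im}(B_{ij}B_{j4}B_{4i}),\qquad Q_k=\operatorname{Im}(B_{ik}B_{kj}B_{j4}B_{4i}).$$
These quantities can be written in any basis using the spectral projectors $P_i$ of $H_u$. For example, $T_k=\operatorname{Im}\operatorname{Tr}(P_iH_dP_jH_dP_4H_d)$. At fixed masses they are polynomials in $V$ and $V^*$.

**Theorem 3 (Four conditions).** *CP is conserved if and only if the following four invariants vanish:*
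$$
\begin{aligned}
F_1&=\operatorname{Im}(B_{12}B_{23}B_{31}),\\
F_2&=T_1+T_2+T_3,\\
F_3&=Q_1+Q_2-2Q_3,\\
F_4&=-(2\rho_2+\rho_3)T_1+(2\rho_1+\rho_3)T_2+(\rho_1-\rho_2)T_3.
\end{aligned}\tag{11}
$$
*Consequently, $\kappa(4)=4$.*

*Proof.* Necessity follows from Lemma 1. Suppose all four vanish. Since $F_1=0$, the upper $3\times3$ block of $B$ can be made real. Write $x_k=B_{ij}$ and $y_k=\operatorname{Im}(B_{j4}B_{4i})$. Then $T_k=x_ky_k$ and $Q_k=x_ix_jy_k$. Introduce the vectors
$$\mathbf r=(x_1,x_2,x_3),\qquad \mathbf r'=(x_2x_3,\ x_3x_1,\ -2x_1x_2).$$
They are orthogonal, and direct multiplication gives
$$F_2=\mathbf r\cdot\mathbf y,\qquad F_3=\mathbf r'\cdot\mathbf y,\qquad F_4=(\mathbf r\times\mathbf r')\cdot\mathbf y.$$
There are three cases.

- If at least two of the $x_k$ are nonzero, then $\mathbf r$, $\mathbf r'$ and $\mathbf r\times\mathbf r'$ form a basis. Hence $\mathbf y=0$. The nonzero entries $B_{i4}$ then have a common phase modulo $\pi$, which is removed by rephasing the fourth field.
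- If exactly one $x_k$ is nonzero, the only cycle product that can be nonzero is that of the triangle $(i,j,4)$. It is real because $T_k=F_2=0$.
- If all the $x_k$ vanish, so do all cycle products.

In each case CP is conserved by Lemma 1. Theorem 1 excludes a shorter test. ∎

The projectors depend on the up-type masses. Equation (11) therefore belongs to a wider class of invariants than the six traces of [5], which are polynomial in both $H_u$ and $H_d$. That narrower class is considered next.

### 4.4 Four generations: arbitrary masses

Let $A=H_u-\frac14\operatorname{Tr}H_u$ and $B=H_d$. Define $K_1,\dots,K_4$ as
$$\operatorname{Im}\operatorname{Tr}(A^\alpha BA^\beta BA^\delta B),\qquad (\alpha,\beta,\delta)=(0,1,2),\ (0,1,3),\ (0,2,3),\ (1,2,3),$$
respectively, and put
$$
\begin{aligned}
K_5&=\operatorname{Im}\operatorname{Tr}(A^2BAB^3),& K_6&=\operatorname{Im}\operatorname{Tr}(A^3BAB^3),\\
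K_7&=\operatorname{Im}\operatorname{Tr}(A^2B^2AB^3),& K_8&=\operatorname{Im}\operatorname{Tr}(ABAB^2AB^3).
\end{aligned}
$$
These are variants of the eight invariants of [6], and the analysis of nondegenerate masses below follows [5, 6]. The new observation is that $K_6$, $K_7$ and $K_8$ are needed on different mass spectra. CP-even factors can therefore merge them into two conditions.

**Theorem 4 (Seven conditions).** *For arbitrary masses, CP is conserved if and only if*
$$K_1=\dots=K_5=0,\qquad K_6+\operatorname{Tr}(A^3)\,K_7=0,\qquad K_7+\det(A)\,K_8=0.\tag{12}$$

*Proof.* Necessity is clear. Assume Eq. (12), and diagonalize $A$, with eigenvalues $a_i$.

*Distinct eigenvalues.* The invariants $K_1,\dots,K_4$ are linear combinations of the four numbers $\operatorname{Im}(B_{ij}B_{jk}B_{ki})$, $i<j<k$. The coefficient matrix consists of the $3\times3$ minors of the invertible Vandermonde matrix $(a_i^m)$, $0\le m\le 3$, and is itself invertible. Thus all triangle products are real.

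If CP were broken, Lemma 1 would give, after relabeling,
$$q=\operatorname{Im}(B_{13}B_{32}B_{24}B_{41})\ne0.$$
Multiplying this cycle product by $|B_{12}|^2$ or by $|B_{34}|^2$ gives a product of two triangle products, which is real. Hence $B_{12}=B_{34}=0$. Summing over closed paths of length four then gives
$$\operatorname{Im}\operatorname{Tr}(A^mBAB^3)=q\left[(a_1^m-a_2^m)(a_3-a_4)-(a_3^m-a_4^m)(a_1-a_2)\right].$$

For $m=2$, the condition $K_5=0$ implies $a_1+a_2=a_3+a_4$. Since $A$ is traceless, $a_2=-a_1$ and $a_4=-a_3$. Thus $\operatorname{Tr}A^3=0$, and the sixth condition reads $K_6=0$. But $m=3$ gives $K_6=4qa_1a_3(a_1^2-a_3^2)$, which is nonzero for distinct eigenvalues. This is a contradiction.

*A repeated eigenvalue.* Write $A=a+A'$ with $A'=\operatorname{diag}(0,0,\alpha_3,\alpha_4)$. The trace of a product of two Hermitian matrices is real. In particular, $\operatorname{Tr}(A'^mB^r)$ and $\operatorname{Tr}(A'B^rA'B^s)$ are real. It follows that $K_1$, $K_5$, $K_7$ and $K_8$ are unchanged when $A$ is replaced by $A'$, while $K_6$ decreases by $3aK_5$. With $b_m=(B^m)_{34}$ and $\mu=\alpha_3\alpha_4(\alpha_3-\alpha_4)$, one finds
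$$
\begin{gathered}
K_1=-\mu\operatorname{Im}(b_1b_2^*),\qquad K_5=\mu\operatorname{Im}(b_1b_3^*),\qquad K_7=\mu\operatorname{Im}(b_2b_3^*),\\
K_6=(3a+\alpha_3+\alpha_4)K_5.
\end{gathered}\tag{13}
$$

Let $W_m$ be the lower $2\times2$ block of $B^m$. The trace of any word containing $A'$ is a polynomial with real coefficients in the entries of the $W_m$. By the Cayley–Hamilton theorem, each $W_m$ is a real linear combination of $1,W_1,W_2,W_3$. By Eq. (2), it therefore suffices to make $W_1,W_2,W_3$ real by a basis change that preserves $A'$.

- *Multiplicities $(2,1,1)$.* Here $\mu\ne0$. Since $K_5=0$, also $K_6=0$, so $\operatorname{Tr}(A^3)K_7=0$. If $\operatorname{Tr}A^3=0$, the characteristic polynomial of $A$ is even, and its only double root must be zero. Then $\det A=0$, and the seventh condition gives $K_7=0$. Thus $K_7=0$ in either case. By Eq. (13), the nonzero numbers among $b_1,b_2,b_3$ have a common phase modulo $\pi$. Rephasing the fourth field makes them real.

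- *Multiplicities $(2,2)$.* Here $\alpha_3=\alpha_4\ne0$, so $K_7=0$. Also $\det A=a^4\ne0$, so the seventh condition gives $K_8=0$. Write $W_m=\omega_m+\boldsymbol\omega_m\cdot\boldsymbol\sigma$ in terms of Pauli matrices. Then
$$K_8=2\alpha_3^3\,\boldsymbol\omega_1\cdot(\boldsymbol\omega_2\times\boldsymbol\omega_3).$$
The three vectors are coplanar. A $U(2)$ rotation takes them into the $(\sigma_x,\sigma_z)$ plane, where the $W_m$ are real.

- *Multiplicities $(3,1)$ or $(4)$.* One can choose $\alpha_3=0$. Only the real diagonal entries $(B^m)_{44}$ then enter the traces, and Eq. (2) holds automatically. ∎

### 4.5 Observing CP violation

Theorem 1 assumes only continuity, rephasing invariance and Eq. (3). It therefore applies to any observables with these properties, however complicated their dependence on strong interactions. Examples are differences of CP-conjugate decay rates at fixed masses and vacuum oscillation asymmetries of neutrinos. With four flavors, any three such observables vanish together at some CP-violating mixing matrix. With five flavors, so do any eight.

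The undetected matrices occur arbitrarily close to the identity, so an assumption of small mixing does not remove them. The theorem does not assert that they lie in the region allowed by present data. Shorter lists can work on a restricted region.

## 5 Conclusions

The number of CKM phases counts the CP-violating directions near a generic real mixing matrix. It does not count the conditions needed to establish CP conservation, because those directions are twisted over the space of real matrices. For the first few values of $N$, the results are as follows.

| $N$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| Phases $p$ | 1 | 3 | 6 | 10 |
| $\kappa(N)$ | 1 | 4 | 9 to 16 | 17 to 25 |

Three generations are the only CP-violating case in which the two counts agree. For large $N$ they differ by a factor that tends to two.

The exact value of $\kappa(N)$ for $N\ge5$ remains open, as does that of $\hat\kappa(4)$ within the range from four to seven. The coefficients in Theorem 2 are generic, and explicit choices for general $N$ would also be useful.
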